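# Sparse tensor product estimators for sliced Wasserstein distances at optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the cost of estimating the sliced $p$-Wasserstein distance between two probability measures on $\mathbb R^d$ from $n$ samples. The $p$th power of the empirical distance converges at the rate $n^{-1/2}$, but the standard estimator needs order $n^2$ projections of sample points to attain this rate. We show that it can be attained at essentially the cost of reading the data. Under a moment condition alone, $\mathcal O(n(d+\log n)\log^2n)$ operations suffice. If $p>1$ and one of the measures satisfies a Poincaré inequality, we construct an unbiased estimator with bounded variance and expected cost $\mathcal O(d)$. A matching lower bound shows that accuracy $\varepsilon$ then has complexity of exact order $d\varepsilon^{-2}$. For compactly supported measures in fixed dimension, $\mathcal O(n)$ operations reproduce the exact empirical value up to an error $o(n^{-1/2})$.

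## 1 Introduction

The sliced Wasserstein distance compares two probability measures by projecting them onto a line, solving the one-dimensional transport problem, and averaging over all directions [25]. Transport on a line amounts to sorting, and the statistical convergence rate does not deteriorate with the dimension. The distance is therefore widely used in imaging, statistical testing and generative modeling [7, 20, 25].

We consider measures that are accessible through independent samples. Two approximations are then needed: the measures are replaced by empirical measures, and the average over directions is replaced by a cubature rule. The first approximation enters the second through a nonlinear and, in general, nondifferentiable functional.

The computational difficulty is that the two costs multiply. With $n$ samples and $L$ random directions, the error is of order $n^{-1/2}+L^{-1/2}$, while the cost is at least of order $nL$. Accuracy $\varepsilon$ thus takes $\varepsilon^{-2}$ samples but $\varepsilon^{-4}$ operations. We ask whether a gap between sample size and cost is necessary, and answer this by combining many directions on small samples with few directions on large samples.

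### 1.1 Literature overview

The sampling error and the Monte Carlo error were analyzed by Nadjahi et al. [22] and Nietert et al. [24]. Confidence intervals and limit laws for the exactly integrated empirical distance are available in [13, 20].

Much of the computational literature seeks better directions. Examples include quasi-Monte Carlo points [23], spherical harmonics as control variates [19], and randomly rotated spherical designs [8]. These methods still process the whole sample in every direction. Vauthier et al. [28] avoid sorting by means of a formula involving distribution functions, which we use in our analysis.

The work closest to ours in its aim is [6]. It studies the running time of minimax estimators over Sobolev classes, with the numbers of projections, control variates and resampling attempts growing with the sample size. To our knowledge, no estimator has been shown to attain the rate $n^{-1/2}$ at nearly linear cost for general measures. A related difficulty is that transport costs computed on small batches are biased [1, 9].

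Our estimators are built from established devices:

- multilevel telescoping [11, 15];
- its sparse tensor form for nested integrals, with differences taken after the nonlinearity [10, 16] and a shifted coarsest level [16];
- antithetic differences for functions with a kink [5, 12];
- randomized levels [2, 26].

The new work lies in the estimates that make these devices effective for sliced transport.

### 1.2 Outline of the paper

Our contributions are as follows.

- Under a moment condition, we estimate the $p$th power of the distance at the minimax rate $n^{-1/2}$ in nearly linear time, with error constants independent of $d$ (Theorem 7.2). Under Poincaré inequalities and for $1<p\le2$, we estimate the distance itself at this rate up to a logarithm, even when it is close to zero (Theorem 7.3).
- If $p>1$ and one measure satisfies a Poincaré inequality, we remove both the bias and the logarithms (Theorem 7.4). The other measure may be discrete.
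- In fixed dimension, we evaluate the empirical value for arbitrary bounded point clouds in linear time with an error $o(n^{-1/2})$ (Theorem 7.5 and Corollary 7.6).
- We prove that every algorithm needs order $d\varepsilon^{-2}$ operations (Theorem 8.1). This determines the complexity in the last two settings, and determines it up to logarithms under the moment condition alone.

Section 2 states the problem, Section 3 recalls two cubature rules, and Section 4 lists the assumptions. Section 5 contains the estimates for the inner transport problem. The full and sparse tensor product estimators are treated in Sections 6 and 7, and the lower bound in Section 8. Section 9 concludes. Appendix A contains two consequences of the Poincaré inequality.

### 1.3 Notations and preliminaries

Throughout, $d\ge2$, $p\ge1$ and $x_+:=\max\{x,0\}$. Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$, and put $I(g):=\int g\,\mathrm d\sigma$. For a random variable $Z$ and a possibly random function $g$ on the sphere, we write
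$$
\|Z\|_r:=(\mathbb E|Z|^r)^{1/r},\qquad \|g\|_*:=(\mathbb E\,I(g^2))^{1/2}.
$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $p$ and on the exponent $q$ of Section 4.

For $x\in\mathbb R^d$ and $r\ge1$, there holds
$$
\frac{|x|}{4\sqrt d}\le\Big(\int|\theta\cdot x|^r\,\mathrm d\sigma(\theta)\Big)^{1/r}\le\sqrt{\frac{\max\{r,2\}}d}\,|x|. \tag{1.1}
$$
The upper bound follows by writing a standard Gaussian vector in polar coordinates. The lower bound follows from $\|f\|_{L^2}^3\le\|f\|_{L^1}\|f\|_{L^4}^2$, since the $L^2$ norm equals $|x|/\sqrt d$.

## 2 Problem setting

For probability measures $\alpha,\beta$ on $\mathbb R$ with distribution functions $F,G$, the Wasserstein distance is given by
$$
W_p^p(\alpha,\beta)=\int_0^1|F^{-1}(z)-G^{-1}(z)|^p\,\mathrm dz. \tag{2.1}
$$
Let $\mu,\nu$ be probability measures on $\mathbb R^d$, and let $\mu^\theta$ be the image of $\mu$ under $x\mapsto\theta\cdot x$. We set
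$$
h(\theta;\mu,\nu):=W_p^p(\mu^\theta,\nu^\theta),\qquad T(\mu,\nu):=I(h(\cdot\,;\mu,\nu)),
$$
and abbreviate these by $h$ and $T$. The sliced Wasserstein distance is $S:=T^{1/p}$.

Let $X_1,X_2,\ldots\sim\mu$ and $Y_1,Y_2,\ldots\sim\nu$ be independent. We denote the empirical measures of the first $m$ points by $\mu_m,\nu_m$, and put
$$
h_m:=h(\cdot\,;\mu_m,\nu_m),\qquad T_m:=I(h_m).
$$

An algorithm may read coordinates of the sample points in any adaptive order. We charge unit cost for reading a coordinate, for an elementary real operation (including comparisons, powers and integer parts), and for a uniform or normal random number. For measures with at most $m$ atoms, one value of $h$ is obtained by projecting and sorting in $\mathcal O(m(d+\log m))$ operations.

Our goal is to find the least cost at which $T$ can be estimated with a prescribed root-mean-square error.

## 3 Monte Carlo integration on the sphere

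The Monte Carlo rule $Q_Lg:=L^{-1}\sum_{i=1}^Lg(\theta_i)$, with independent $\theta_i\sim\sigma$, is unbiased and has variance $\operatorname{Var}_\sigma(g)/L$.

In fixed dimension we also use a stratified rule. Divide each face of $[-1,1]^d$ into $k^{d-1}$ congruent cubes $B$, and choose independent uniform points $z_B\in B$. With $\omega_d$ denoting the area of the sphere, put
$$
Q_k^{\rm str}g:=\frac{(2/k)^{d-1}}{\omega_d}\sum_B|z_B|^{-d}g(z_B/|z_B|).
$$

**Lemma 3.1** (cf. [14]). *The rule $Q_k^{\rm str}$ is unbiased. If $g$ is bounded by $K$ and $K$-Lipschitz, then its variance is at most $C_dK^2k^{-(d+1)}$.*

*Proof.* Radial projection from the surface of the cube has Jacobian $|z|^{-d}$, which gives unbiasedness. There are $2dk^{d-1}$ independent terms. Each, including its weight, varies by at most $C_dKk^{-d}$. ∎

## 4 Model problem

We say that a probability measure $\alpha$ on $\mathbb R$ satisfies ${\rm P}(M)$ if
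$$
\operatorname{Var}_\alpha(g)\le M^2\int|g'|^2\,\mathrm d\alpha
$$
for all bounded $g\in C^1(\mathbb R)$ with bounded derivative. Each result below specifies which of the following conditions it uses.

**Assumption 4.1.** Let $q>2p$ and $M>0$.

- **(A1)** The function defined by $\rho(\theta)^q:=\int|t|^q\,\mathrm d(\mu^\theta+\nu^\theta)(t)$ satisfies $I(\rho^q)\le M^q$.
- **(A2)** Every projection $\mu^\theta$ satisfies ${\rm P}(M)$.
- **(A3)** Every projection $\nu^\theta$ satisfies ${\rm P}(M)$.

*Example 4.2.* By (1.1), condition (A1) holds with $M$ independent of $d$ if $|X_1|$ and $|Y_1|$ have $L^q$ norms of order $\sqrt d$. This includes all measures on $[-1,1]^d$.

Condition (A2) holds if $\mu$ is the image of a standard Gaussian measure under an $M$-Lipschitz map, as in many generative models. It also holds if $\mu$ is log-concave and the eigenvalues of its covariance matrix are at most $M^2/12$ [3].

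By dilation, we may take $M=1$ in the proofs of the upper bounds.

### 4.1 Decomposing the inner transport cost

For $p>1$, let $\kappa$ be the measure on $\{(s,t):s\le t\}$ with density $p(p-1)(t-s)^{p-2}$. For $p=1$, let it be the image of Lebesgue measure under $t\mapsto(t,t)$. In both cases,
$$
\kappa\{x\le s\le t<y\}=(y-x)_+^p .
$$
If $\xi$ is uniform on $(0,1)$, then
$$
\mathbb P\big(F^{-1}(\xi)\le s,\ G^{-1}(\xi)>t\big)=(F(s)-G(t))_+.
$$
Tonelli's theorem now gives the representation (cf. [4])
$$
W_p^p(\alpha,\beta)=\Phi(\alpha,\beta)+\Phi(\beta,\alpha),\qquad
\Phi(\alpha,\beta):=\int(F(s)-G(t))_+\,\mathrm d\kappa(s,t). \tag{4.1}
$$

Let $(\alpha,\beta)$ be either $(\mu^\theta,\nu^\theta)$ or $(\nu^\theta,\mu^\theta)$. For $s\le t$, define
$$
u:=F(s)-G(t),\qquad v:=\min\{F(s),1-G(t)\},\qquad r:=\max\{|s|,|t|\}.
$$
Since $s=-r$ or $t=r$, Markov's inequality gives $v\le\min\{1,(\rho(\theta)/r)^q\}$. Moreover, $\kappa\{r\le R\}=(2R)^p$. As $q>2p$, it follows that
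$$
\int\sqrt v\,\mathrm d\kappa\le C\rho(\theta)^p,\qquad
\int_{r>R}\sqrt v\,\mathrm d\kappa\le C\rho(\theta)^{q/2}R^{p-q/2}. \tag{4.2}
$$

## 5 Estimates for the inner problem

We bound the effect of subsampling in Subsection 5.1 and improve the bound by antithetic cancellation in Subsection 5.2. Subsection 5.3 treats small distances, and Subsection 5.4 treats spatial coarsening.

### 5.1 Subsampling error

Let $F_m,G_m$ be the empirical distribution functions of $m$ samples from $\alpha,\beta$, and put $U_m:=F_m(s)-G_m(t)$. Let $U',U''$ be the corresponding quantities for the two halves of a sample of size $2m$. Then $U_{2m}=(U'+U'')/2$, and we define
$$
Z_m:=(U_{2m})_+-\tfrac12(U'_++U''_+).
$$

**Lemma 5.1.** *For all $m\ge1$, there holds*
$$
\|(U_m)_+-u_+\|_2\le2\sqrt{\frac vm},\qquad
\|Z_m\|_2\le\min\Big\{4\sqrt{\frac vm},\ \frac1{m|u|}\Big\}.
$$

*Proof.* With $a=F(s)$ and $b=G(t)$, we have
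$$
|(U_m)_+-u_+|\le|F_m(s)-a|+|(a-G_m(t))_+-(a-b)_+|.
$$
The first term has $L^2$ norm at most $\sqrt{a/m}$. If $b\le a$, the second has norm at most $\sqrt{b/m}\le\sqrt{a/m}$. If $b>a$, the second equals
$$
(a-G_m(t))_+\le\frac ab\,(b-G_m(t))_+,
$$
whose norm is at most $(a/b)\sqrt{b/m}\le\sqrt{a/m}$. Hence the left-hand side has norm at most $2\sqrt{a/m}$.

The same argument applied to $U_m=(1-G_m(t))-(1-F_m(s))$ gives $2\sqrt{(1-b)/m}$. This proves the first claim. The bound $\|Z_m\|_2\le4\sqrt{v/m}$ follows by the triangle inequality.

For the remaining bound, let $u\ne0$ and observe that
$$
|Z_m|=\tfrac12\min\{|U'|,|U''|\}\,\mathbf 1_{\{U'U''<0\}}.
$$
If $U'U''<0$, one of the two variables, say $U$, has the sign opposite to that of $u$. Then $4|U||u|\le(U-u)^2$. Therefore
$$
|Z_m|\le\frac{(U'-u)^2+(U''-u)^2}{8|u|}.
$$
A mean of $m$ i.i.d. Bernoulli variables has fourth central moment at most $m^{-2}$. Thus $\|U'-u\|_4=\|U''-u\|_4\le2m^{-1/2}$, and the claim follows. ∎

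**Lemma 5.2.** *Under (A1), there holds $\|h\|_*\le CM^p$ and $\|h_m-h\|_*\le CM^pm^{-1/2}$.*

*Proof.* We have $h\le(2\rho)^p$. By (4.1), Minkowski's integral inequality, Lemma 5.1 and (4.2),
$$
\|h_m(\theta)-h(\theta)\|_2\le C\rho(\theta)^pm^{-1/2}.
$$
Square both inequalities, integrate over $\theta$, and use $I(\rho^{2p})\le M^{2p}$. ∎

Related bounds for empirical transport costs under moment conditions can be found in [27].

### 5.2 Antithetic differences

Put $D_0:=h_1$. For $\ell\ge1$, split both samples of size $2^\ell$ into halves, with empirical measures $\mu',\mu''$ and $\nu',\nu''$. Define
$$
D_\ell:=h_{2^\ell}-\tfrac12\big(h(\cdot\,;\mu',\nu')+h(\cdot\,;\mu'',\nu'')\big).
$$
Lemma 5.1 gains over the rate $m^{-1/2}$ away from the set $\{u=0\}$. We show that a Poincaré inequality for just one of the measures makes the contribution near this set small.

**Lemma 5.3.** *Let $p>1$. Under (A1)–(A2), there holds*
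$$
\|D_\ell\|_*\le CM^p2^{-(1/2+\gamma)\ell},
$$
*where $\gamma:=(1-2p/q)\gamma_0$ and $\gamma_0:=\min\{1/32,(p-1)/16\}$.*

*Proof.* The case $\ell=0$ follows from Lemma 5.2. Let $\ell\ge1$, $m=2^{\ell-1}$ and $M=1$, and fix $\theta$. By (4.1), $D_\ell(\theta)$ is a sum of two integrals $\int Z_m\,\mathrm d\kappa$. In each of them, either $\alpha$ or $\beta$ satisfies ${\rm P}(1)$. Put
$$
\delta:=m^{-1/4},\qquad\eta:=m^{-1/16},\qquad R:=m^{2\gamma_0/q}.
$$
We bound $\sqrt m\int\|Z_m\|_2\,\mathrm d\kappa$ on four regions that cover the domain, using Lemma 5.1.

(i) The region $r>R$ contributes at most $C\rho(\theta)^{q/2}R^{p-q/2}$ by (4.2).

(ii) The region $r\le R$, $|u|>\delta$ contributes at most $(2R)^pm^{-1/4}$.

(iii) The region $r\le R$, $v\le2\eta$ contributes at most $CR^pm^{-1/32}$.

(iv) The region $E:=\{r\le R,\ |u|\le\delta,\ v>2\eta\}$ contributes at most $4\kappa(E)$.

Since $\delta\le\eta$, both $F(s)$ and $G(t)$ lie in $(\eta,1-\eta)$ on $E$. Suppose that $\alpha$ satisfies ${\rm P}(1)$, and let $(a,t),(b,t)\in E$ with $a<b$. Then
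$$
\alpha((a,b))\le2\delta,\qquad\alpha((-\infty,a])>\eta,\qquad\alpha([b,\infty))>\eta.
$$
Lemma A.1 with $\phi=1$ gives $\eta^2(b-a)^2\le2\delta$. Every section of $E$ at fixed $t$ therefore has diameter at most $\zeta:=\sqrt2\,m^{-1/16}$. If instead $\beta$ satisfies ${\rm P}(1)$, the same argument applies to the sections at fixed $s$.

The integral of the density of $\kappa$ over such a section is at most $p\zeta^{p-1}$ if $p<2$. It is at most $p(p-1)(2R)^{p-2}\zeta$ if $p\ge2$. The other variable ranges over $[-R,R]$, and $R\ge1$, so $\kappa(E)\le CR^pm^{-\gamma_0}$.

Altogether,
$$
\sqrt m\,\|D_\ell(\theta)\|_2\le C\big(\rho(\theta)^{q/2}R^{p-q/2}+R^pm^{-\gamma_0}\big)=C\big(1+\rho(\theta)^{q/2}\big)m^{-\gamma}.
$$
Squaring and integrating over $\theta$ proves the claim by (A1). ∎

*Remark 5.4.* Condition (A2) cannot be omitted from Lemma 5.3. If $\mu=\nu=\frac12(\delta_0+\delta_x)$ with $x\ne0$, then
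$$
h_m(\theta)=|\theta\cdot x|^p\,|\mu_m(\{x\})-\nu_m(\{x\})|.
$$
By the central limit theorem, $\|D_\ell\|_*$ has exact order $2^{-\ell/2}$.

### 5.3 Small distances

An error $n^{-1/2}$ in $T$ guarantees only an error $n^{-1/(2p)}$ in $S$. To do better, we need approximations of $h$ whose error decreases with $S$. For $1\le m\le n$ and $n\ge2$, define
$$
\tau_m:=3C_0Mm^{-1/2}\log(n+1),\qquad\widetilde h_m:=\big(h_m^{1/p}-\tau_m\big)_+^p,
$$
where $C_0$ is twice the absolute constant $C_1$ of Lemma A.2.

**Lemma 5.5.** *Let $1<p\le2$. Under (A1)–(A3), there holds $\|h\|_*\le K$ and $\|\widetilde h_m-h\|_*\le Km^{-1/2}$, where*
$$
K:=CM\log(n+1)\,(S+Mn^{-1/2})^{p-1}.
$$

*Proof.* Let $M=1$ and $w:=h^{1/p}$. For fixed $\theta$, put
$$
e:=W_2(\mu_m^\theta,\mu^\theta)+W_2(\nu_m^\theta,\nu^\theta),\qquad b:=(e-\tau_m)_+.
$$
Since $\sqrt{\log(m+1)}\le\log(n+1)$, Lemma A.2 gives
$$
\mathbb P(b>C_0x)\le C_0n^{-2}\mathrm e^{-x}\qquad(x\ge0).
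$$
Hence $\|b\|_4\le Cn^{-1/2}\le C\tau_m$.

As $|h_m^{1/p}-w|\le e$, the variable $z:=\widetilde h_m^{1/p}$ satisfies $|z-w|\le2\tau_m+b$ and $z\le w+b$. The mean value theorem gives
$$
|z^p-w^p|\le p(2\tau_m+b)(w+b)^{p-1}.
$$
By the Cauchy–Schwarz and Jensen inequalities,
$$
\|z^p-w^p\|_2\le p\,\|2\tau_m+b\|_4\,\|w+b\|_4^{p-1}\le C\tau_m(w+n^{-1/2})^{p-1}.
$$
Because $2p-2\le p$, the $L^2(\sigma)$ norm of $(w+n^{-1/2})^{p-1}$ is at most $(S+n^{-1/2})^{p-1}$. This proves the second claim.

For the first claim, let $a:=\mathbb EX_1-\mathbb EY_1$. All projections have variance at most one, so $|\theta\cdot a|\le w\le|\theta\cdot a|+2$. Distinguishing the cases $w\le4$ and $w>4$ gives
$$
h\le4w^{p-1}+(2|\theta\cdot a|)^p.
$$
By (1.1), the $L^{2p}(\sigma)$ norm of $\theta\cdot a$ is at most $C$ times its $L^p(\sigma)$ norm, and hence at most $CS$. Thus $\|h\|_*\le4S^{p-1}+CS^p$. Finally, $S\le2$ by (A1). ∎

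### 5.4 Spatial coarsening

In this subsection, constants may depend on $d$. Let $\pi$ be a discrete probability measure on $[0,1]^d$. Partition the cube into $m=2^{d\ell}$ cubes $B$ of side $2^{-\ell}$. Whenever $\pi(B)>0$, draw $k_B:=\lceil m\pi(B)\rceil$ independent points from $\pi(\cdot\mid B)$ and give each the weight $\pi(B)/k_B$. The resulting probability measure $\mathcal C_\ell\pi$ has at most $2m$ atoms. This is a weighted form of jittered sampling [29].

**Lemma 5.6.** *Let $\pi,\pi'$ be discrete probability measures on $[0,1]^d$. Then $h(\cdot\,;\pi,\pi')$ is bounded by $C$ and is $C$-Lipschitz. Moreover,*
$$
\|h(\cdot\,;\mathcal C_\ell\pi,\mathcal C_\ell\pi')-h(\cdot\,;\pi,\pi')\|_*^2\le C2^{-(d+1)\ell}.
$$

*Proof.* For two measures on the cube projected in a common direction, the quantile functions differ by at most $\sqrt d$. This gives boundedness. For any two such projected pairs, (2.1) and the mean value theorem give
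$$
|W_p^p(\alpha,\beta)-W_p^p(\alpha',\beta')|\le p\,d^{(p-1)/2}\big(W_1(\alpha,\alpha')+W_1(\beta,\beta')\big). \tag{5.1}
$$
The Lipschitz bound follows because $W_1(\pi^\theta,\pi^{\theta'})\le\sqrt d\,|\theta-\theta'|$.

Fix $\theta$, and let $H$ be the difference of the distribution functions of $(\mathcal C_\ell\pi)^\theta$ and $\pi^\theta$. The variable $H(t)$ is centered, and only cubes meeting the hyperplane $\theta\cdot x=t$ contribute to it. Hence
$$
\mathbb EH(t)^2\le\sum_{B:\,t\in\theta\cdot\overline B}\frac{\pi(B)^2}{k_B}\le\frac1m\sum_{B:\,t\in\theta\cdot\overline B}\pi(B).
$$
Each interval $\theta\cdot\overline B$ has length at most $\sqrt d\,2^{-\ell}$, and $H$ vanishes outside an interval of length $\sqrt d$. Therefore
$$
\mathbb E\,W_1^2\big((\mathcal C_\ell\pi)^\theta,\pi^\theta\big)\le\sqrt d\int\mathbb EH(t)^2\,\mathrm dt\le d\,2^{-(d+1)\ell}.
$$
The same bound holds for $\pi'$, and (5.1) completes the proof. ∎

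## 6 Full tensor product estimator

The standard estimator $Q_Lh_n$ pairs every direction with every sample point. We record its error for comparison (cf. [22, 24]).

**Theorem 6.1.** *Under (A1), there holds*
$$
\frac{\operatorname{Var}_\sigma(h)^{1/2}-CM^pn^{-1/2}}{\sqrt L}\le\|Q_Lh_n-T\|_2\le CM^p\big(n^{-1/2}+L^{-1/2}\big).
$$

*Proof.* Conditioning on the samples gives
$$
\|Q_Lh_n-T\|_2^2=\|T_n-T\|_2^2+L^{-1}\|h_n-T_n\|_*^2.
$$
Both bounds follow from Lemma 5.2 and the triangle inequality. ∎

Unless $h$ is constant, an error of order $n^{-1/2}$ thus requires order $n$ directions, and the cost is at least quadratic in $n$.

## 7 Sparse tensor product estimators

Let $g_0,\ldots,g_J$ be random approximations of $h$, and put $g_{-1}:=0$. For $\lambda\in\mathbb N$, define
$$
\mathcal Q:=\sum_{\ell=0}^JQ_{L_\ell}(g_\ell-g_{\ell-1}),\qquad L_\ell:=\lambda(J+1)2^{J-\ell}. \tag{7.1}
$$
All directions are independent of each other and of the functions $g_\ell$.

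**Lemma 7.1.** *Suppose that $\|h\|_*\le K$ and $\|g_\ell-h\|_*\le K2^{-\ell/2}$ for $0\le\ell\le J$. Then the mean of $\mathcal Q$ over the directions is $I(g_J)$, and*
$$
\|\mathcal Q-I(g_J)\|_2\le3K(\lambda2^J)^{-1/2},\qquad\|\mathcal Q-T\|_2\le4K2^{-J/2}.
$$

*Proof.* Given the functions $g_\ell$, the terms of (7.1) are independent and their means telescope. For all $\ell\ge0$, we have $\|g_\ell-g_{\ell-1}\|_*\le3K2^{-\ell/2}$. Thus
$$
\|\mathcal Q-I(g_J)\|_2^2\le\sum_{\ell=0}^J\frac{9K^22^{-\ell}}{L_\ell}=\frac{9K^2}{\lambda2^J}.
$$
The last claim follows because $\|I(g_J)-T\|_2\le K2^{-J/2}$. ∎

### 7.1 Nearly linear cost in every dimension

Let $n\ge2$, $J:=\lceil\log_2n\rceil$ and $m_\ell:=\min\{2^\ell,n\}$.

**Theorem 7.2.** *Assume (A1), and let $\widehat T$ be the estimator (7.1) with $g_\ell=h_{m_\ell}$. Given the samples, $\widehat T$ has mean $T_n$. Moreover,*
$$
\|\widehat T-T_n\|_2\le CM^p(\lambda n)^{-1/2},\qquad\|\widehat T-T\|_2\le CM^pn^{-1/2}.
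$$
*The estimator uses $n$ samples from each measure and $\mathcal O(\lambda n(d+\log n)\log^2n)$ operations.*

*Proof.* Since $m_\ell\ge2^{\ell-1}$, Lemma 5.2 verifies the hypotheses of Lemma 7.1 with $K=CM^p$. Level $\ell$ costs $\mathcal O(L_\ell2^\ell(d+\ell))$ operations, and $\sum_\ell L_\ell2^\ell=\lambda(J+1)^22^J$. ∎

This estimator requires no knowledge of $M$ or $q$. If $M$ is known, thresholding gives a stronger guarantee for the distance itself.

**Theorem 7.3.** *Let $1<p\le2$ and assume (A1)–(A3). Take $\lambda=1$ and $g_\ell=\widetilde h_{m_\ell}$ in (7.1), and put $\widehat S:=\mathcal Q_+^{1/p}$. Then*
$$
\|\widehat S-S\|_2\le CMn^{-1/2}\log(n+1),
$$
*and the cost is $\mathcal O(n(d+\log n)\log^2n)$.*

*Proof.* Let $M=1$ and $\varepsilon:=n^{-1/2}\log(n+1)$. Lemmata 5.5 and 7.1 give
$$
\|\widehat S^p-S^p\|_2\le C\varepsilon(S+\varepsilon)^{p-1}.
$$
If $S\ge\varepsilon$, use $|\widehat S-S|\le S^{1-p}|\widehat S^p-S^p|$. If $S<\varepsilon$, use $|\widehat S-S|\le|\widehat S^p-S^p|^{1/p}$ and Jensen's inequality. In both cases the error is at most $C\varepsilon$. The cost is counted as in Theorem 7.2. ∎

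### 7.2 An unbiased estimator with optimal cost

Let $p>1$, let $\gamma$ be as in Lemma 5.3, and put
$$
P_\ell:=(1-2^{-1-\gamma})\,2^{-(1+\gamma)\ell},\qquad\ell\ge0.
$$
Draw a level $\ell$ with these probabilities. Then draw one direction $\theta\sim\sigma$ and $2^\ell$ fresh samples from each measure, and return
$$
\widehat U:=D_\ell(\theta)/P_\ell.
$$

**Theorem 7.4.** *Let $p>1$ and assume (A1)–(A2). Then*
$$
\mathbb E\widehat U=T,\qquad\mathbb E\widehat U^2\le CM^{2p},
$$
*and the expected cost of $\widehat U$ is at most $Cd$. Consequently, for $0<\varepsilon<1$, an average of independent copies has root-mean-square error at most $M^p\varepsilon$ at expected cost at most $Cd\varepsilon^{-2}$.*

*Proof.* By Lemma 5.3,
$$
\mathbb E\widehat U^2=\sum_{\ell\ge0}\frac{\|D_\ell\|_*^2}{P_\ell}\le CM^{2p}\sum_{\ell\ge0}2^{-\gamma\ell}\le CM^{2p}.
$$
In particular, $\mathbb E\widehat U=\sum_\ell\mathbb EI(D_\ell)$, and this series converges absolutely. Its partial sums equal $\mathbb ET_{2^J}$, which tends to $T$ by Lemma 5.2.

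The expected cost is at most $C\sum_\ell P_\ell2^\ell(d+\ell)\le Cd$. For the last claim, average $\lceil C\varepsilon^{-2}\rceil$ copies. ∎

### 7.3 Linear cost in fixed dimension

Here the points need not be random, and constants depend only on $d$ and $p$.

**Theorem 7.5.** *Let $\mu_n,\nu_n$ be the empirical measures of any two lists of $n$ points in $[0,1]^d$, and let $0<\varepsilon\le1/2$. A randomized algorithm computes $T(\mu_n,\nu_n)$ with root-mean-square error at most $C\varepsilon$ in*
$$
\mathcal O\big(n+\varepsilon^{-2+4/(d+1)^2}\log\varepsilon^{-1}\big)
$$
*operations.*

*Proof.* Put
$$
J:=\Big\lceil\frac{2\log_2\varepsilon^{-1}}{d+1}\Big\rceil,\qquad
\ell_0:=\Big\lceil\frac{4\log_2\varepsilon^{-1}}{(d+1)^2}\Big\rceil\le J,\qquad
k:=\lceil\varepsilon^{-2/(d+1)}\rceil.
$$
Define $\mu^{(J)}:=\mathcal C_J\mu_n$ and $\mu^{(\ell)}:=\mathcal C_\ell\mu^{(\ell+1)}$ for $\ell_0\le\ell<J$, and likewise for $\nu_n$. With $g_\ell:=h(\cdot\,;\mu^{(\ell)},\nu^{(\ell)})$, the algorithm returns
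$$
Q_k^{\rm str}g_{\ell_0}+\sum_{\ell=\ell_0+1}^JQ_{N_\ell}(g_\ell-g_{\ell-1}),\qquad
N_\ell:=\big\lceil\varepsilon^{-2}2^{-(d+1)\ell+(\ell-\ell_0)/2}\big\rceil,
$$
where all rules are drawn independently.

Given the coarsened measures, the output has mean $I(g_J)$. By Lemma 5.6,
$$
\|I(g_J)-T(\mu_n,\nu_n)\|_2^2\le C2^{-(d+1)J}\le C\varepsilon^2.
$$
Apply Lemma 3.1 at level $\ell_0$, and apply Lemma 5.6 conditionally at each higher level. The expected conditional variance of the output is then at most
$$
Ck^{-(d+1)}+C\sum_{\ell=\ell_0+1}^J\frac{2^{-(d+1)\ell}}{N_\ell}
\le C\varepsilon^2\Big(1+\sum_{j\ge1}2^{-j/2}\Big).
$$
This proves the error bound.

The first coarsening takes $\mathcal O(n+2^{dJ})$ operations, since equally weighted points can be placed in buckets and sampled in constant time each. The remaining coarsenings take $\mathcal O(J2^{dJ})$ operations using cumulative weights and binary search.

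Up to a constant, the number of projected points is
$$
k^{d-1}2^{d\ell_0}+\sum_{\ell=\ell_0+1}^JN_\ell2^{d\ell}
\le C\big(k^{d-1}2^{d\ell_0}+\varepsilon^{-2}2^{-\ell_0}+2^{dJ}\big).
$$
Each term on the right is $\mathcal O(\varepsilon^{-2+4/(d+1)^2})$, because
$$
\frac{2(d-1)}{d+1}+\frac{4d}{(d+1)^2}=2-\frac4{(d+1)^2}\ge\frac{2d}{d+1}.
$$
Sorting adds a factor $\mathcal O(\log\varepsilon^{-1})$. ∎

**Corollary 7.6.** *For arbitrary $\mu,\nu$ on $[0,1]^d$, there is an estimator $\widehat T$ using $n$ samples from each measure and $\mathcal O(n)$ operations such that*
$$
\|\widehat T-T_n\|_2\le Cn^{-1/2-1/(d+1)^2}.
$$
*In particular, $\|\widehat T-T\|_2\le Cn^{-1/2}$, and every limit law for $\sqrt n(T_n-T)$ also holds for $\sqrt n(\widehat T-T)$.*

*Proof.* Put $b:=(d+1)^{-2}$ and apply Theorem 7.5 with $\varepsilon=\frac12n^{-1/2-b}$. The cost is $\mathcal O(n)$ because $(\frac12+b)(2-4b)=1-4b^2<1$. The last claims follow from Lemma 5.2 and Slutsky's theorem. ∎

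## 8 Lower bound for the cost

We now show that the factor $d\varepsilon^{-2}$ is necessary, even for algorithms that inspect only selected coordinates.

**Theorem 8.1.** *There are $M,c,\varepsilon_0>0$, depending only on $p$ and $q$, with the following property. Let $0<\varepsilon\le\varepsilon_0$. Suppose that an algorithm estimates $T$ with root-mean-square error at most $\varepsilon$ for all pairs on $[0,\sqrt d]^d$ satisfying (A1)–(A2). Then, for one such pair, it reads at least $cd\varepsilon^{-2}$ coordinates in expectation.*

*Proof.* Let $\mu$ be the point mass at the origin, so that (A2) holds. For $a\in[\frac12,\frac34]$, let $\nu_a$ have independent coordinates, each equal to $\sqrt d$ with probability $a/d$ and to zero otherwise.

The number $K_a$ of nonzero coordinates satisfies $\mathbb E\mathrm e^{K_a}\le\mathrm e^{\mathrm e-1}$. By (1.1), condition (A1) therefore holds with $M$ depending only on $q$. By rotation invariance and (1.1),
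$$
T(\mu,\nu_a)=b_d\,\mathbb EK_a^{p/2},\qquad b_d:=\int|\sqrt d\,\theta_1|^p\,\mathrm d\sigma\ge4^{-p}.
$$

Take $a=\frac12$ and $a'=a+\delta$, where $\delta:=6\cdot4^{p+1}\varepsilon$. We choose $\varepsilon_0$ so that $\delta\le\frac14$. A coupling with $K_a\le K_{a'}$ gives
$$
\mathbb EK_{a'}^{p/2}-\mathbb EK_a^{p/2}
\ge\Big(1-\frac ad\Big)^d-\Big(1-\frac{a'}d\Big)^d
\ge\delta\Big(1-\frac{a'}d\Big)^{d-1}\ge\frac\delta4 .
$$
The two values of $T$ thus differ by at least $6\varepsilon$. By Chebyshev's inequality, comparing the output with their midpoint gives a test whose error probabilities are both at most $1/9$.

Whatever the order of reading, each new coordinate from the second measure is, after scaling, an independent Bernoulli variable. Let $N$ be the number of these reads, and assume $\mathbb E_aN<\infty$, since otherwise there is nothing to prove. Write ${\rm kl}$ for the relative entropy between Bernoulli laws. Wald's inequality (see [17, Lemma 1]) states that every event $A$ determined by the run satisfies
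$$
\mathbb E_a[N]\,{\rm kl}(a/d,a'/d)\ge{\rm kl}\big(\mathbb P_a(A),\mathbb P_{a'}(A)\big).
$$
For the event that the test selects $a'$, the right-hand side is at least ${\rm kl}(\frac19,\frac89)>1$. On the other hand, the inequality ${\rm kl}(x,y)\le(x-y)^2/(y(1-y))$ gives ${\rm kl}(a/d,a'/d)\le4\delta^2/d$. Hence $\mathbb E_aN\ge d/(4\delta^2)$. ∎

After a dilation, Theorem 8.1 combines with Theorems 7.2 and 7.4 and Corollary 7.6 to give the following.

**Corollary 8.2.** *For sufficiently small $\varepsilon$, the least worst-case expected cost of estimating $T$ is as follows.*

1. *Under (A1), root-mean-square error $M^p\varepsilon$ costs between $cd\varepsilon^{-2}$ and $C\varepsilon^{-2}(d+\log\varepsilon^{-1})\log^2\varepsilon^{-1}$.*
2. *Under (A1)–(A2) with $p>1$, the same error costs $\Theta(d\varepsilon^{-2})$, uniformly in $d$.*
3. *For fixed $d$ and arbitrary measures on $[0,1]^d$, root-mean-square error $\varepsilon$ costs $\Theta(\varepsilon^{-2})$.*

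## 9 Conclusions

Integration over directions creates no polynomial gap between the statistical and computational costs of estimating sliced transport costs. We determined the exact order of the complexity for compactly supported measures in fixed dimension. For $p>1$, we also determined it uniformly in the dimension when one measure satisfies a Poincaré inequality, and in that case the optimal estimator is unbiased.

Under a moment condition alone, our upper and lower bounds differ by logarithmic factors, and we do not know whether these are necessary. We have not analyzed gradients of the unbiased estimator, which would be the next step toward its use as a training loss.

## Appendix A Technical results

The first lemma is the elementary direction of Muckenhoupt's criterion [21].

**Lemma A.1.** *Let $\alpha$ satisfy ${\rm P}(1)$, let $a<b$, and let $\phi$ be a bounded Borel function on $(a,b)$. Then*
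$$
\alpha((-\infty,a])\,\alpha([b,\infty))\Big(\int_a^b\phi\,\mathrm dx\Big)^2\le\int_{(a,b)}\phi^2\,\mathrm d\alpha .
$$

*Proof.* For $\phi\in C_c(a,b)$, apply ${\rm P}(1)$ to $g(x)=\int_{-\infty}^x\phi$. Its variance equals $\frac12\iint(g(x)-g(y))^2\,\mathrm d\alpha\,\mathrm d\alpha$, which is at least the left-hand side. The general case follows from the density of $C_c(a,b)$ in $L^2((a,b),\alpha+\mathrm dx)$. ∎

We also use two published results.

**(F1)** [4, Theorem 5.1] Let $\alpha$ have a finite second moment, distribution function $F$, and absolutely continuous part with density $f$. With the convention $0/0=0$, its empirical measure satisfies
$$
\mathbb EW_2^2(\alpha_m,\alpha)\le\frac2{m+1}\int\frac{F(1-F)}f\,\mathrm dx.
$$

**(F2)** [18] There is an absolute constant $C$ with the following property. If $\alpha$ satisfies ${\rm P}(1)$ and $g:\mathbb R^m\to\mathbb R$ is $L$-Lipschitz, then, under $\alpha^{\otimes m}$,
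$$
\mathbb P(|g-\mathbb Eg|>CLx)\le C\mathrm e^{-x}\qquad(x\ge0).
$$

**Lemma A.2.** *There is an absolute constant $C_1$ such that, if $\alpha$ satisfies ${\rm P}(1)$, then for all $m\ge1$ and $x\ge0$,*
$$
\mathbb P\Big(W_2(\alpha_m,\alpha)>C_1m^{-1/2}\big(\sqrt{\log(m+1)}+x\big)\Big)\le C_1\mathrm e^{-x}.
$$

*Proof.* In Lemma A.1, take $\phi=0$ on a Lebesgue null set carrying the singular part of $\alpha$, and $\phi=1/(f+\epsilon)$ elsewhere. Then $\int\phi^2\,\mathrm d\alpha\le\int\phi\,\mathrm dx$. Letting $\epsilon\downarrow0$ gives
$$
\int_a^b\frac{\mathrm dx}f\le\frac1{\alpha((-\infty,a])\,\alpha([b,\infty))}. \tag{A.1}
$$

For $j\ge1$, put $a_j:=F^{-1}(2^{-j})$ and $b_j:=F^{-1}(1-2^{-j})$. On $(a_{j+1},a_j)$ we have $F\le2^{-j}$, and the right-hand side of (A.1) is at most $2^{j+2}$. The integral of $F(1-F)/f$ over this interval is therefore at most $4$. The same bound holds on $(b_j,b_{j+1})$.

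Let $k:=\lceil2\log_2m\rceil+2$, and let $\Pi$ be the nearest-point projection onto $[a_k,b_k]$. For the image of $\alpha$ under $\Pi$, the integral in (F1) is at most $8k$. If $X\sim\alpha$, then (F2) gives $\|X-a_1\|_4\le C$, since $a_1$ is a median. Thus
$$
\|X-\Pi X\|_2^2\le\|X-a_1\|_4^2\;\mathbb P(X\notin[a_k,b_k])^{1/2}\le C/m.
$$
The triangle inequality and (F1) yield
$$
\mathbb EW_2(\alpha_m,\alpha)\le2\|X-\Pi X\|_2+\sqrt{\frac{16k}{m+1}}\le C\sqrt{\frac{\log(m+1)}m}.
$$
Finally, $W_2(\alpha_m,\alpha)$ is an $m^{-1/2}$-Lipschitz function of the sample, so (F2) completes the proof. ∎
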